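\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\un}{\mathrm{un}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\St}{\mathcal{S}t}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sym}[1]{\langle #1\rangle}

\title{Unavoidable hypergraphs of arbitrary uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-uniform hypergraph is \emph{$(n,e)$-unavoidable} if it appears in every $r$-uniform hypergraph with $n$ vertices and $e$ edges. In the 1980's Chung and Erd\H{o}s asked for the largest number $\un_r(n,e)$ of edges that such a hypergraph can have, and found its order of magnitude for $r\le3$. Buci\'c, Dragani\'c, Sudakov and Tran settled the case $r=4$. For general $r$ they suggested generalised stars as the optimal unavoidable hypergraphs and predicted that $\un_r(n,n^j)$ has order $n^{(2j-r)/j}$ for integers $j\ge r/2$.

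We study the problem in all uniformities, for $e\le n^{r-1}$. We prove that generalised stars are always optimal up to a polylogarithmic factor, and we express the exponent of $\un_r(n,e)$, as well as the Tur\'an exponents of large generalised stars, in terms of entropy. The predicted formula, however, fails for every $r\ge6$. For $j\ge r/2+1$ it has a threshold: it holds when $r-j\le cr^{2/3}$ and is off by a power of $n$ when $r-j\ge Cr^{2/3}$. We also determine $\un_r(n,e)$ up to a constant factor in the first non-trivial regime for every $r\ge 6$, in the first $\sqrt r-O(1)$ regimes for odd $r$, and in almost all of the range $n^{r-o(r^{2/3})}\le e\le n^{r-1}$.
\end{abstract}

\section{Unavoidable hypergraphs of arbitrary uniformity}

An $r$-graph $H$ is called \emph{$(n,e)$-unavoidable} if every $r$-graph with $n$ vertices and at least $e$ edges contains a copy of $H$. Let $\un_r(n,e)$ be the maximum number of edges of an $(n,e)$-unavoidable $r$-graph. Finding this function amounts to finding the smallest Tur\'an number\footnote{The Tur\'an number $\ex(n,H)$ is the largest number of edges of an $n$-vertex $r$-graph with no copy of $H$.} among all $r$-graphs with a given number of edges. The problem is due to Chung and Erd\H{o}s, who solved it up to a constant factor, for essentially all $e$, for graphs \cite{CE83} in 1983 and for $3$-graphs \cite{CE87} in 1987. The $4$-uniform case was solved more than thirty years later by Buci\'c, Dragani\'c, Sudakov and Tran \cite{BDST}.

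In these cases the answer is bounded for $e\le n^{\lfloor r/2\rfloor}$, and then follows a separate formula in each \emph{regime} $n^{j}\le e\le n^{j+1}$. For instance, $\un_4(n,e)\approx\min\{(e/n^2)^{3/4},(e/n)^{1/3}\}$ when $n^2\le e\le n^3$. The concluding remarks of \cite{BDST} propose that, in any uniformity, the values at the points where two regimes meet are given by
\begin{equation}\label{eq:conj}
\un_r(n,n^j)\approx n^{(2j-r)/j}\qquad\text{for integers } j\ge r/2 .
\end{equation}

The known optimal examples are built from large sunflowers, whose Tur\'an problem goes back to Duke and Erd\H{o}s \cite{DE}. As a first step towards higher uniformities, Brada\v{c}, Buci\'c and Sudakov \cite{BBS} found the order of magnitude of the Tur\'an number of every sunflower (see \cite{JJSW,KN} for later work and \cite{Kup} for a survey). For the sunflower with $k$ petals and kernel of size $\lfloor r/2\rfloor$ it is $n^{\lfloor r/2\rfloor}k^{\lceil r/2\rceil}$, and hence
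\begin{equation}\label{eq:sunflower}
\un_r(n,e)\ge\Omega\big((e/n^{\lfloor r/2\rfloor})^{1/\lceil r/2\rceil}\big).
\end{equation}
This can be as small as roughly the square root of the value in \eqref{eq:conj}. We show that \eqref{eq:sunflower} is the truth at the sparse end of the range, that \eqref{eq:conj} is the truth at the dense end, and we measure the failure of \eqref{eq:conj} in between.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $r\ge6$ and $e=n^x$.
\begin{enumerate}
\item[(i)] If $\lfloor r/2\rfloor\le x\le\lfloor r/2\rfloor+1$, or if $r$ is odd and $\lfloor r/2\rfloor\le x\le r/2+\sqrt r-3$, then
\[\un_r(n,e)\approx (e/n^{\lfloor r/2\rfloor})^{1/\lceil r/2\rceil}.\]
\item[(ii)] If $r/2+1\le x\le r-Cr^{2/3}$ and $\delta=1-x/r$, then
\[\Omega\big(n^{(1-C\delta^4)(2x-r)/x}\big)\le \un_r(n,e)\le O\big(n^{(1-\delta^4/24)(2x-r)/x}\big).\]
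\item[(iii)] Let $j=r-D$, where $D\ge1$ is an integer and $r\ge64(D+1)$. If $j-1+\frac{22(D+1)^3}{r^2}\le x\le j+\frac{(D-1)^3}{2r^2}$, then
\[\un_r(n,e)\approx (e/n^{r-j})^{1/j}.\]
\end{enumerate}
\end{thm}

Part (iii) covers all but an $o(1)$ proportion of the exponents $x$ between $r-o(r^{2/3})$ and $r-1$, as $r$ grows. For integer exponents we obtain the following.

\begin{cor}\label{cor:turning}
There are absolute constants $c,C>0$ such that, for integers $r/2+1\le j\le r-1$, the estimate \eqref{eq:conj} holds if $r-j\le cr^{2/3}$ and fails if $r-j\ge Cr^{2/3}$. Moreover, for every $r\ge6$ it fails for some $j$.
\end{cor}

The smallest of our counterexamples is $\un_6(n,n^4)\approx n^{1/3}$, where \eqref{eq:conj} predicts $n^{1/2}$.

These results come from a description of the problem which is valid in every uniformity. Consider the rooted forest with $r$ levels and $k_1$ roots, in which each vertex on level $i<r$ has $k_{i+1}$ children. The \emph{generalised star} $\St(k_1,\ldots,k_r)$ is the $r$-graph whose edges are the $k_1\cdots k_r$ paths from a root to a leaf. These hypergraphs were put forward in \cite{BDST} as the candidates for optimal unavoidable hypergraphs, and \cite{BBS} asks for their Tur\'an numbers. Whether a generalised star appears in a given hypergraph turns out to be governed by the following notion. For a set function $h$ we write $h(v\mid A)=h(A\cup\{v\})-h(A)$.

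\begin{defn*}
A function $h$ on the subsets of an $r$-element set \emph{admits} a vector $a\in\mathbb{R}_{\ge0}^r$ if the elements can be ordered as $v_1,\ldots,v_r$ so that
\begin{equation}\label{eq:admit}
h(v_i\mid\{v_1,\ldots,v_j\})\ge a_{j+1}+\dots+a_i\qquad\text{for all }0\le j<i\le r .
\end{equation}
\end{defn*}

The \emph{entropy function} of finitely valued random variables $X_1,\ldots,X_r$ sends $A\subseteq[r]$ to the joint entropy of $(X_v)_{v\in A}$. Let $\cE$ be the set of those limits $h$ of positive multiples of entropy functions which satisfy $h(\{v\})\le1$ for all $v\in[r]$.

\begin{thm}\label{thm:structure}
Fix $r\ge2$ and $0<x\le r-1$.
\begin{enumerate}
\item[(i)] Every $(n,n^x)$-unavoidable $r$-graph $H$ contains a generalised star with $\Omega(|H|/(\log n)^{r-1})$ edges.
\item[(ii)] For any fixed non-zero $a\in\mathbb{R}^r_{\ge0}$ we have $\ex(n,\St(\lceil n^{a_1}\rceil,\ldots,\lceil n^{a_r}\rceil))=n^{\xi+o(1)}$, where $\xi$ is the supremum of $h([r])$ over all $h\in\cE$ which do not admit $a$.
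\item[(iii)] We have $\un_r(n,n^x)=n^{y+o(1)}$, where $y$ is the maximum of $a_1+\dots+a_r$ over all $a$ which are admitted by every $h\in\cE$ with $h([r])\ge x$.
\end{enumerate}
\end{thm}

The passage between entropy and nearly regular hypergraphs is well known in information theory \cite{ANSTV,CY}, and Kupavskii and Terekhov \cite{KT} recently expressed the exponents of families with restricted intersections in terms of limits of entropy functions. The set $\cE$ has no known explicit description, so Theorem~\ref{thm:structure} does not by itself give numerical answers. Our proof of Theorem~\ref{thm:main} uses only submodularity, which we apply to individual edges so as to lose only constant factors. The lower bounds come from a generalised star which branches at four levels. To find it we build a chain of four kernels, starting from the theorem of Frankl and Katona \cite{FK}, which supplied the single kernel in \cite{FF,BBS}. The upper bounds come from products of Reed--Solomon codes.

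\textbf{Notation.} We write $|H|$ for the number of edges of $H$, $\deg(A)$ for the number of edges containing a set $A$, $A+v$ for $A\cup\{v\}$ and $z^+$ for $\max\{z,0\}$. We assume that $n$ is large in terms of $r$. The symbol $\approx$ means equality up to a constant factor, and implied constants depend only on $r$ unless we say otherwise. The vector $a\ominus\kappa$ has entries $(a_i-\kappa)^+$. Note that if $h$ is monotone and \eqref{eq:admit} holds up to an additive error $\kappa$, then $h$ admits $a\ominus\kappa$.

\section{Finding generalised stars}

This section is devoted to the lower bound behind parts (ii) and (iii) of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:lower}
Let $T\ge1$ be an integer with $r\ge64T$, and let $0<d\le T-22T^3/r^2$. Then
\[\un_r(n,n^{r-d})\ge\Omega\big(n^{1-d/(r-T+1)}\big).\]
\end{thm}

We first reduce the theorem to a statement about set functions on $r$ points, and then prove that statement.

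\subsection{Reduction to the existence of chains of flats}

Given an $n$-vertex $r$-graph $G$ and an edge $E$, define
\[h_E(A)=\log_n\frac{|G|}{\deg(A)}\qquad\text{for }A\subseteq E.\]
This function is monotone, and $h_E(v\mid A)\ge s$ says that $v$ lies in at most an $n^{-s}$ fraction of the edges through $A$. Suppose we are embedding a generalised star below the vertices $v_1,\ldots,v_j$. We will use about $n^{a_{j+1}+\dots+a_i}$ vertices on level $i$, and \eqref{eq:admit} is what is needed for them not to block most of the available edges. The next lemma makes this precise.

\begin{lem}\label{lem:embed}
There is $c=c(r)>0$ with the following property. If $0<\eta\le 1$ and $h_E$ admits $a$ for at least $\eta|G|>0$ edges $E$ of $G$, then $G$ contains $\St(\lceil c\eta n^{a_1}\rceil,\ldots,\lceil c\eta n^{a_r}\rceil)$.
\end{lem}

\begin{proof}
Put $k_i=n^{a_i}$, and fix for each of the given edges an ordering satisfying \eqref{eq:admit}. By considering a random partition of the vertices into $V_1,\ldots,V_r$, we can keep $r^{-r}\eta|G|$ of these edges so that the $i$-th vertex of each lies in $V_i$ for all $i$. A \emph{prefix} is an initial segment, possibly empty, of a kept edge. Let $\theta=\eta(2r)^{-r}/2$. As long as some prefix $P$ lies in fewer than $\theta\deg(P)$ kept edges, discard those edges. Here $\deg$ always refers to $G$. Each $P$ is treated at most once and $\sum_P\deg(P)\le2^r|G|$, so a non-empty hypergraph $G'$ survives. By \eqref{eq:admit}, if $P$ is a prefix of length $j$ in $G'$ and $i>j$, then any vertex of $V_i$ lies in at most a $1/(\theta k_{j+1}\cdots k_i)$ fraction of the edges of $G'$ through $P$.

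Let $\beta=\theta/(r(r+1))$ and $b_i=\lceil\beta k_i\rceil$. Then $b_i-1\le\beta k_i$, and also $b_i\le k_i$ since $\beta\le1/2$ and $k_i\ge1$.

\begin{claim*}
Let $P$ be a prefix of length $j$ in $G'$, and let $U$ be a vertex set which meets at most a $j/(r+1)$ fraction of the edges of $G'$ through $P$. Then the link of $P$ in $G'$ contains a copy of $\St(b_{j+1},\ldots,b_r)$ which avoids $U$ and has its levels in $V_{j+1},\ldots,V_r$.
\end{claim*}

We use downward induction on $j$, there being nothing to prove for $j=r$. For $j<r$ we embed the $b_{j+1}$ trees one at a time. Let $U'$ consist of $U$ and the vertices of the trees already embedded. These trees use at most $(b_{j+1}-1)b_{j+2}\cdots b_i\le\beta k_{j+1}\cdots k_i$ vertices of $V_i$. Hence $U'$ meets at most a $j/(r+1)+r\beta/\theta=(j+1)/(r+1)$ fraction of the edges through $P$. By averaging, the same bound holds for some prefix $P+w$ with $w\in V_{j+1}$. The fraction is less than $1$, so $w\notin U'$, and the induction hypothesis for $P+w$ and $U'$ gives the next tree, rooted at $w$. This proves the claim, and the lemma is the case $P=U=\emptyset$.
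\end{proof}

We call a set function $f$ a \emph{deficiency function} if $f(\emptyset)=0$ and $0\le f(v\mid A)\le f(v\mid B)$ whenever $A\subseteq B$ and $v\notin B$. For a typical edge, $|A|-h_E(A)$ is very nearly such a function.

\begin{lem}\label{lem:typical}
There is $\kappa=O(1/\log n)$ such that, for at least half of the edges $E$ of any $n$-vertex $r$-graph $G$, the function $f_E(A)=|A|-h_E(A)+\kappa|A|^2$ is a deficiency function on $E$.
\end{lem}

\begin{proof}
Let
\[W(E)=\sum_{v\in E}\frac{|G|}{n\deg(v)}+\sum_{A,u,v}\frac{\deg(A+u)\deg(A+v)}{\deg(A)\deg(A+u+v)},\]
where the second sum runs over $A\subseteq E$ and distinct $u,v\in E\setminus A$. Since $\sum_{u\notin A}\deg(A+u)\le r\deg(A)$, we have
\[\sum_EW(E)\le|G|+r^2\sum_A\deg(A)=(1+r^22^r)|G|.\]
So at least half of the edges satisfy $W(E)\le n^\kappa$, where $n^\kappa=2(1+r^22^r)$. For such an edge, $h_E(\{v\})\le1+\kappa$ and $h_E(v\mid A+u)\le h_E(v\mid A)+\kappa$. These give $f_E(v\mid\emptyset)\ge0$ and $f_E(v\mid A+u)\ge f_E(v\mid A)$, as required.
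\end{proof}

Given a deficiency function $f$ and $\lambda>0$, a set $F$ is a \emph{$\lambda$-flat} if $f(v\mid F)\le\lambda$ for all $v\notin F$. One may think of it as the kernel of a sunflower with about $n^{1-\lambda}$ petals. We will prove the following in the next subsection.

\begin{prop}\label{prop:chain}
Let $T\ge1$ be an integer, $r\ge64T$ and $d>0$, and let $f$ be a deficiency function on $[r]$ with $f([r])\le d$. Then there are sets $J_1\subseteq J_2\subseteq J_3\subseteq J_4$ of sizes $T-1$, $3T$, $r-6T$ and $r-T$ such that
\begin{itemize}
\item $J_1,J_4$ are $\frac dT$-flats and $J_2,J_3$ are $\frac d{2T}$-flats,
\item there is a $\frac d{r-T+1}$-flat $F$ with $J_1\subseteq F\subseteq J_4$, and
\item there is a $\frac d{r-16T}$-flat $F'$ with $J_2\subseteq F'\subseteq J_3$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $y=1-\frac d{r-T+1}$ and $\alpha=\frac d{r-16T}-\frac d{r-T+1}$. As $d\le T\le r/64$, we have
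\[0<\alpha\le\frac{16T^2}{\frac34\cdot\frac{63}{64}r^2}\le\frac{22T^2}{r^2}\le\min\Big\{1-\frac dT,\ \frac y2\Big\}.\]
Let $\alpha_1=\alpha_4=\alpha$ and $\alpha_2=\alpha_3=y/2-\alpha$. For the sets in Proposition~\ref{prop:chain} we claim that
\begin{equation}\label{eq:four}
1-f(v\mid J_p)\ge\alpha_p+\dots+\alpha_q\qquad\text{whenever }1\le p\le q\le4\text{ and }v\notin J_q.
\end{equation}
For $(p,q)=(1,1),(4,4)$ the left side is at least $1-d/T\ge\alpha$. For $(1,2),(2,2),(3,3),(3,4)$ the flats $J_2$ and $J_3$ show that it is at least $1-\frac d{2T}\ge\frac12\ge\frac y2$. For $(1,3),(2,3),(2,4)$ the flat $F'$ shows that it is at least $1-\frac d{r-16T}=y-\alpha$. For $(1,4)$ the flat $F$ shows that it is at least $y$.

Let $a\in\mathbb{R}^r_{\ge0}$ have the entry $\alpha_p$ in position $|J_p|+1$ for $p\in[4]$, and zeros elsewhere. Now let $G$ be any $n$-vertex $r$-graph with at least $n^{r-d}$ edges, and let $E$ be an edge given by Lemma~\ref{lem:typical}. Then $f_E(E)\le d+\kappa r^2$. Applying Proposition~\ref{prop:chain} with this bound in place of $d$, we get sets for which $f_E$ satisfies \eqref{eq:four} up to an error $\kappa r^2$. Order $E$ so that they are initial segments. For $A\subseteq J_p$ and $v\notin J_p$ we have
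\[h_E(v\mid A)\ge1-f_E(v\mid A)\ge1-f_E(v\mid J_p).\]
Hence \eqref{eq:admit} holds up to an error $\kappa r^2$, and $h_E$ admits $a\ominus\kappa r^2$. By Lemma~\ref{lem:embed} with $\eta=1/2$, the hypergraph $G$ contains a generalised star which does not depend on $G$ and has $\Omega(n^y)$ edges.
\end{proof}

\subsection{The existence of chains of flats}

We use the following result of Frankl and F\"uredi \cite{FF}, which rests on the theorem of Frankl and Katona \cite{FK}. The case $N=2p+1$ is also proved in \cite[Section 2.2]{BBS}, and we recall how the other cases follow from it. A set is \emph{proper} if it is not the whole ground set.

\begin{lem}\label{lem:FF}
Let $0\le p<N$ and let $\mathcal F$ be an intersection closed family on $N$ points. If every set of size $\max\{p,N-p-1\}$ lies in a proper member of $\mathcal F$, then $\mathcal F$ has a member of size $p$.
\end{lem}

\begin{proof}
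We assume the case $N=2p+1$ and use induction on $N$. If $N\le2p$, fix a point $v$ and apply the induction hypothesis, with $p-1$ in place of $p$, to the sets $F\setminus\{v\}$ with $v\in F\in\mathcal F$. If $N\ge2p+2$, let $F$ be a largest proper member, so that $|F|\ge p+1$, and let $v\notin F$. A set $X\subseteq F$ of size $\max\{p,|F|-p-1\}$ has at most $N-p-2$ elements, so $X+v$ lies in a proper member $F'$. By the choice of $F$ we have $X\subseteq F\cap F'\subsetneq F$. So the induction hypothesis applies to the members contained in $F$.
\end{proof}

Fix a deficiency function $f$. The ground set is a $\lambda$-flat, an intersection of $\lambda$-flats is a $\lambda$-flat, and a $\lambda$-flat is a $\lambda'$-flat for every $\lambda'\ge\lambda$. Let $Y$ be the smallest $\lambda$-flat containing a set $X$. We can reach $Y$ from $X$ by repeatedly adding an element which raises $f$ by more than $\lambda$, since any such element belongs to $Y$. Therefore
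\begin{equation}\label{eq:closure}
f(Y)-f(X)\ge\lambda|Y\setminus X|,\quad\text{with strict inequality if }Y\ne X.
\end{equation}

\begin{lem}\label{lem:flat}
Let $B$ be a $\lambda$-flat, $A\subseteq B$ and $|A|\le m<|B|$. If $f(B)\le\lambda\min\{m-|A|+1,\,|B|-m\}$, then there is a $\lambda$-flat $J$ of size $m$ with $A\subseteq J\subseteq B$.
\end{lem}

\begin{proof}
Put $N=|B\setminus A|$ and $p=m-|A|$. If $X\subseteq B\setminus A$ has size $\max\{p,N-p-1\}$, then $A\cup X$ misses exactly $\min\{p+1,N-p\}$ elements of $B$. By \eqref{eq:closure}, the smallest $\lambda$-flat containing $A\cup X$ is then a proper subset of $B$. Now apply Lemma~\ref{lem:FF} to the sets $J\setminus A$, where $J$ runs over the $\lambda$-flats between $A$ and $B$.
\end{proof}

The next lemma is the key step. When $t$ is much smaller than $r$, we cannot prescribe the size of a $\frac d{r-t}$-flat. We can, however, always trap such a flat between two weaker flats of prescribed sizes.

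\begin{lem}\label{lem:trap}
Let $t\ge0$ be an integer, $r\ge6t+2$ and $d>0$, and let $f$ be a deficiency function on $[r]$ with $f([r])\le d$. Put $\lambda=\frac d{t+1}$ and $\mu=\frac d{r-t}$. Then there are $J\subseteq F\subseteq J'$ such that $F$ is a $\mu$-flat and $J,J'$ are $\lambda$-flats of sizes $t$ and $r-t-1$.
\end{lem}

\begin{proof}
Note that $2\mu\le\lambda$. By Lemma~\ref{lem:flat}, a $\mu$-flat with at least $2t+1$ elements contains a suitable $J$, and a $\mu$-flat which misses at least $2t+1$ elements lies in a suitable $J'$. So we may assume that every $\mu$-flat is either \emph{small}, meaning that it has at most $2t$ elements, or \emph{large}, meaning that it misses at most $2t$ elements. Two large flats share at least $r-4t>2t$ elements, so their intersection is large. Hence there is a smallest large flat. Let $Z$ be its complement.

Suppose first that every $t$-set lies in a proper large flat. No proper large flat contains $Z$, so $t+1\le|Z|\le2t$. Apply Lemma~\ref{lem:FF} with $p=|Z|-t-1$ to the traces of the large flats on $Z$. This gives a $\mu$-flat $F$ of size $r-t-1$. We take $J'=F$, and $J$ exists since $|F|\ge2t+1$.

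Otherwise some $t$-set $X$ lies in no proper large flat. By \eqref{eq:closure} and $\mu(r-t)=d$, it does lie in a proper $\mu$-flat. Let $F$ be a maximal proper $\mu$-flat containing $X$. It is small, so $J'$ exists and $|F|=t+i$ with $0\le i\le t$. If $i=0$ we take $J=F$. If $i\ge1$, pick $v\notin F$. The only $\mu$-flat containing $F+v$ is $[r]$, so \eqref{eq:closure} gives
\[f(F)\le f(F+v)\le d-\mu(r-t-i-1)=\mu(i+1)\le\lambda i.\]
Lemma~\ref{lem:flat} with $A=\emptyset$ and $B=F$ now provides $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Put $\lambda=d/T$ and $\mu'=d/(r-16T)$, so that $d/(r-T+1)\le\mu'\le\lambda/2$. Let $J\subseteq F\subseteq J'$ be given by Lemma~\ref{lem:trap} with $t=T-1$.

We first find a $\mu'$-flat $F'$ with $8T\le|F'|\le r-8T$ which contains $F$ or is contained in $F$. If $|F|$ lies in this range we take $F'=F$. If $|F|<8T$, we apply Lemma~\ref{lem:trap} with $t=8T$ to the function $A\mapsto f(F\cup A)-f(F)$ on $[r]\setminus F$, and add $F$ to the middle set that it provides. If $|F|>r-8T$, we apply it with $t=8T$ to the restriction of $f$ to $F$ and take the middle set. In both cases the ground set has more than $r-8T\ge 48T+2$ elements, so the lemma applies, with a value of $\mu$ which is at most $\mu'$. In the last case the elements outside $F$ satisfy the flat condition because $F$ is itself a $\mu'$-flat.

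Next we choose a $\lambda$-flat $J_1\subseteq F\cap F'$ of size $T-1$. If $F\subseteq F'$ we take $J$, and otherwise we apply Lemma~\ref{lem:flat} inside $F'$. Since $d=2T\cdot\lambda/2$, the same lemma gives a $\lambda/2$-flat $J_2$ of size $3T$ between $J_1$ and $F'$.

If $|F\cup F'|\le r-4T$, Lemma~\ref{lem:flat} gives a $\lambda/2$-flat $B\supseteq F\cup F'$ of size $r-2T$, and then a $\lambda$-flat $J_4\supseteq B$ of size $r-T$. Otherwise $F\cup F'=F$, and we take $B=F$ and $J_4=J'$. Either way $B$ is a $\lambda/2$-flat with $F\cup F'\subseteq B\subseteq J_4$ and $|B|\ge r-4T$. As $|F'|\le r-8T$, a last application of Lemma~\ref{lem:flat} gives a $\lambda/2$-flat $J_3$ of size $r-6T$ between $F'$ and $B$.
\end{proof}

\section{Reduction to generalised stars}

We now show that nothing does much better than a generalised star, and prove Theorem~\ref{thm:structure}. Two vertices of a hypergraph are \emph{neighbours} if they lie in a common edge. An ordering of the vertices of an $r$-graph is \emph{sparse} if every vertex has at most $4r^2$ earlier neighbours.

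\begin{lem}\label{lem:sparse}
If $e\le n^{r-1}$, then every $(n,e)$-unavoidable $r$-graph $H$ has a sparse ordering.
\end{lem}

\begin{proof}
Otherwise the graph of neighbouring pairs of $H$ has a subgraph $S$ with $v\ge1$ vertices and at least $2r^2v$ edges. Consider the random graph $G(n,p)$ with $p^{\binom r2}=n^{-1/2}$. It contains $S$ with probability at most $n^vp^{2r^2v}\le1/n$. Its number of $r$-cliques has mean $n^{-1/2}\binom nr$ and is at most $\binom nr$, so with probability at least $n^{-1/2}/2$ this number is at least $n^{-1/2}\binom nr/2\ge e$. Hence some $S$-free graph has at least $e$ cliques of size $r$, and they form an $r$-graph with no copy of $H$.
\end{proof}

Let $h$ be a monotone function on the subsets of $[r]$ with $h(\emptyset)=0$ and $h(\{v\})\le1$ for all $v$, and let $K\ge2$. An $r$-partite $r$-graph $G$ with parts indexed by $[r]$ \emph{$K$-realises} $h$ if
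\begin{itemize}
\item $|G|\ge n^{h([r])}/K$, and
\item whenever $v\notin A\subseteq[r]$ and one vertex is fixed in each part indexed by $A$, the edges through these vertices use at most $Kn^{h(v\mid A)}$ vertices of part $v$.
\end{itemize}
In particular, $G$ has at most $rKn$ non-isolated vertices.

Suppose that $H$ has a sparse ordering, and list each edge in increasing order. Given an edge $(w_1,\ldots,w_r)$, let $N_i$ be the number of edges which begin with $w_1,\ldots,w_i$. The \emph{profile} of the edge is the vector $a$ with $a_i=\log_n(N_{i-1}/N_i)$. Its entries are non-negative and add up to $\log_n|H|$. In the next two statements the implied constants may also depend on $m$.

\begin{lem}\label{lem:test}
Let $H$ be a non-empty $r$-graph with a sparse ordering. Suppose that $H$ is contained in each of $G_1,\ldots,G_m$, where $G_\ell$ $K$-realises $h_\ell$. Then $H$ has an edge with profile $a$ such that every $h_\ell$ admits $a\ominus\kappa$, where $n^\kappa=O(K)$.
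\end{lem}

\begin{proof}
Fix an embedding of $H$ in each $G_\ell$. For given $\ell$, an edge $(w_1,\ldots,w_r)$ determines an ordering $v_1,\ldots,v_r$ of $[r]$, where $v_i$ is the part which receives $w_i$. Call the edge \emph{bad} if for some $\ell$ and some $j<i$ we have
\[N_i<N_j\,n^{-\kappa-h_\ell(v_i\mid\{v_1,\ldots,v_j\})}.\]
Fix $\ell$, $j$, $i$, the vertices $w_1,\ldots,w_j$ and the part $v_i$. There are at most $Kn^{h_\ell(v_i\mid\{v_1,\ldots,v_j\})}$ choices for $w_i$, and then at most $(4r^2)^r$ choices for $w_{j+1},\ldots,w_{i-1}$, which are earlier neighbours of $w_i$. So at most $(4r^2)^rKn^{-\kappa}N_j$ edges are bad for this choice. The numbers $N_j$ of the different initial segments of length $j$ add up to $|H|$, so in total at most $mr^3(4r^2)^rKn^{-\kappa}|H|$ edges are bad. For a suitable $n^\kappa=O(K)$ some edge is not bad, and its profile satisfies \eqref{eq:admit} for every $h_\ell$ up to an error $\kappa$.
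\end{proof}

\begin{cor}\label{cor:test}
Let $0<x\le r-1$. Suppose that $h_1,\ldots,h_m$ can be $K$-realised and satisfy $h_\ell([r])\ge x$. Then they admit a common vector $a$ with $\un_r(n,n^x)\le K^{O(1)}n^{a_1+\dots+a_r}$.
\end{cor}

\begin{proof}
Let $G_\ell$ be a $K$-realisation of $h_\ell$. By passing to a random set of $n$ vertices, or adding isolated ones, we get an $n$-vertex subhypergraph with at least $n^x/K^{O(1)}$ edges. Place copies of it on $[n]$ one after another. While their union has fewer than $n^x\le\frac12\binom nr$ edges, a random further copy has on average at least half of its edges outside the union. So some $K^{O(1)}$ copies have at least $n^x$ edges together. It follows that every unavoidable $r$-graph has a subhypergraph with a $K^{-O(1)}$ fraction of its edges which is contained in $G_\ell$. This subhypergraph is again unavoidable. Start from a largest unavoidable $r$-graph, do this for $\ell=1,\ldots,m$ in turn, and apply Lemmas~\ref{lem:sparse} and~\ref{lem:test}.
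\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
For (i), take a sparse ordering of $H$. Let every vertex choose, independently and uniformly at random, an increasing sequence of its earlier neighbours, possibly the empty one. Keep the edge $(w_1,\ldots,w_r)$ if each $w_i$ chose $(w_1,\ldots,w_{i-1})$. Every vertex has $O(1)$ options, so for some outcome we keep $\Omega(|H|)$ edges. The kept edges are the root-to-leaf paths of a rooted forest with $r$ levels. Now go through the levels $r-1,\ldots,1$ in this order. On each level, group the vertices by the largest power of two not exceeding their number of children, retain only the group with the most leaves below it, and delete subtrees until its vertices have equally many children. Each step loses a factor of $O(\log n)$, and a generalised star remains.

For the other two parts we need two facts, both based on standard arguments (compare \cite{ANSTV,CY}). The first is that every $h\in\cE$ can be $n^{o(1)}$-realised. By approximation we may assume that $h$ is $c$ times the entropy function, in bits, of $(X_1,\ldots,X_r)$, and that all probabilities are rational. Take $N=c\log_2n+O(1)$ divisible by their denominators. For each sequence of $N$ outcomes in which every outcome has exactly its expected frequency, form an edge whose vertex in part $v$ is the sequence of values of $X_v$. By Stirling's formula there are $n^{h([r])-o(1)}$ edges, and fixing the vertices in the parts $A$ leaves at most $n^{h(v\mid A)+o(1)}$ options in part $v$.

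The second fact is the following.

\begin{claim*}
Let $z>0$ and $0<\gamma<1$, and suppose that every $h\in\cE$ with $h([r])\ge z$ admits $a$. Then for large $n$ the star $\St(\lceil n^{(1-\gamma)a_1}\rceil,\ldots,\lceil n^{(1-\gamma)a_r}\rceil)$ is $(n,n^z)$-unavoidable.
\end{claim*}

Suppose not. Then for infinitely many $n$ some $r$-partite $G$ with $n$ vertices and $\Omega(n^z)$ edges avoids this star. Identify each edge with $[r]$ by means of the parts, and group the edges by the $2^r$ numbers $\lfloor\log_2\deg(A)\rfloor$ of their subsets $A$. The largest group $G'$ has $n^{-o(1)}|G|$ edges. Let $X$ be a uniformly random edge of $G'$, and let $E\in G'$. The restriction of $X$ to the parts $A$ takes at most $2n^{h_E(A)}$ values, each with probability at most $n^{-h_E(A)+o(1)}$. Its entropy, in base $n$, is thus $h_E(A)+o(1)$. Along a subsequence these entropy functions converge to some $h\in\cE$ with $h([r])\ge z$, which admits $a$. Hence $h_E$ admits $a\ominus o(1)$ for all $E\in G'$, and Lemma~\ref{lem:embed} finds the star in $G$. This contradiction proves the claim.

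We turn to (ii). If $h\in\cE$ and $h([r])\ge z>\xi/(1-\gamma)$, then $(1-\gamma)h$ admits $a$, so $h$ admits $a/(1-\gamma)$. The claim now bounds the Tur\'an number by $n^z$, and we let $\gamma\to0$. Conversely, suppose that $h\in\cE$ does not admit $a$. Ordering our star by levels is sparse, and gives every edge the profile $a+o(1)$. By Lemma~\ref{lem:test}, for large $n$ an $n^{o(1)}$-realisation of $h$ avoids the star. Some $n$ of its vertices span $n^{h([r])-o(1)}$ edges.

In (iii) the lower bound follows from the claim. For the upper bound, let $y^*=\limsup\log_n\un_r(n,n^x)$. For $h\in\cE$ with $h([r])\ge x$, the vectors admitted by $h$ whose entries add up to at least $y^*$ form a compact set. By Corollary~\ref{cor:test} with $K=n^{o(1)}$, any finitely many of these sets have a common point. Hence all of them do, and $y\ge y^*$.
\end{proof}

\section{Upper bounds}

It remains to choose good functions to use in Corollary~\ref{cor:test}. For $1\ge g_1\ge\dots\ge g_m\ge0$, let $\sym{g_1,\ldots,g_m}$ be the function $A\mapsto g_1+\dots+g_{|A|}$ on an $m$-element set. We write $g^{(i)}$ for $i$ repetitions of the entry $g$, and $h\oplus h'$ for the sum of two such functions on disjoint ground sets.

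These functions can be $O(1)$-realised, as follows. Put $g_{m+1}=0$ and choose primes $q_\ell\ge r$ with $q_\ell\approx n^{g_\ell-g_{\ell+1}}$. For each tuple $(p_1,\ldots,p_m)$, where $p_\ell$ is a polynomial over $\mathbb F_{q_\ell}$ of degree less than $\ell$, take the edge whose $i$-th vertex is $(p_1(i),\ldots,p_m(i))$. There are $\prod_\ell q_\ell^\ell\approx n^{g_1+\dots+g_m}$ edges. Any $\ell-1$ vertices of an edge determine $p_1,\ldots,p_{\ell-1}$, and so leave $O(n^{g_\ell})$ options for another vertex. A sum $h\oplus h'$ is realised by the product of the two hypergraphs.

Throughout this section $0<x\le r-1$ and $d=r-x$. Given a bounded list of functions as above, each of total value at least $x$, we write $a$ for the vector provided by Corollary~\ref{cor:test} and put $s_i=a_1+\dots+a_i$. Thus $\un_r(n,n^x)\le O(n^{s_r})$. We always include in the list the functions $\sym{1^{(i)},g^{(r-i)}}$ with $g=(1-\frac d{r-i})^+$, for $0\le i<r$. They give
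\begin{equation}\label{eq:early}
s_r-s_i\le\Big(1-\frac d{r-i}\Big)^+ .
\end{equation}
So a large unavoidable star has to start branching early, and has to keep branching at a certain rate. The next proposition shows that this can be impossible. If the star first branches on level $t$, we use $t$ small parts and arrange that the last of them, wherever it is placed, offers too few choices.

\begin{prop}\label{prop:upper}
Let $1\le T\le r/2$ be an integer, let $y\ge0$, and put $\sigma_i=y-(1-\frac d{r-i})^+$ for $0\le i<r$. If
\[\sigma_T\ge0\qquad\text{and}\qquad\sum_{i=T}^{2T-1}\min\{\sigma_i,1/2\}\ge T-d,\]
then $\un_r(n,n^x)\le O(n^y)$.
\end{prop}

\begin{proof}
The numbers $g_i=\min\{\sigma_i^+,1/2\}$ are non-decreasing. Passing from $t$ to $t-1$ lowers $g_t+\dots+g_{2t-1}$ by at most $1$, so this sum is at least $t-d$ for all $1\le t\le T$. We may therefore include in our list the functions
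\[h_t=\sym{g_{2t-1},\ldots,g_t}\oplus\sym{1^{(r-t)}},\qquad1\le t\le T.\]
Suppose that $s_r>y$. By \eqref{eq:early} we have $s_i>\sigma_i$ for all $i<r$. Let $t$ be the least index with $s_t>0$. Then $1\le t\le T$, and $s_i>g_i$ for $t\le i<r$.

Consider an ordering for which $h_t$ and $a$ satisfy \eqref{eq:admit}, and call the $t$ elements of the first summand \emph{special}. Let $p\ge t$ be the position of the last special element, and put $i=\min\{p,2t-1\}$. At least $2t-1-i$ special elements occur in the first $t-1$ positions. Hence
\[s_p=s_p-s_{t-1}\le h_t(v_p\mid\{v_1,\ldots,v_{t-1}\})\le g_i<s_i\le s_p,\]
a contradiction.
\end{proof}

We record what this gives near the sparse end. Let $m=\lfloor r/2\rfloor$, $\ell=\lceil r/2\rceil$ and $b=x-m\ge0$, so that $d=\ell-b$, and put
\[S=\sum_{0\le i<b}\frac{b-i}{\ell-i}.\]
If $y\le1/2$, then $\sigma_m=y-b/\ell$ and $\sum_{i=m}^{2m-1}\min\{\sigma_i,1/2\}\ge my-S$. Taking $T=m$ we conclude that
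\begin{equation}\label{eq:middle}
\un_r(n,n^x)\le O(n^y)\qquad\text{whenever}\qquad\max\Big\{\frac b\ell,\ \frac{b+S-(\ell-m)}m\Big\}\le y\le\frac12 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The lower bound is \eqref{eq:sunflower}, so we need to prove $\un_r(n,n^x)\le O(n^{b/\ell})$. Let $r$ be odd, so that $\ell=m+1$. Since $S\ge b/\ell$, we may take $y=b/\ell$ in \eqref{eq:middle} as soon as $b/\ell+S\le1$. This is clear for $b\le1$, when $S=b/\ell$. In general $S\le\frac{(b+1/2)^2}{2(\ell-b)}$, so it suffices that $2b+(b+1/2)^2\le2(\ell-b)$, that is, $(b+5/2)^2\le r+7$. This holds when $x\le r/2+\sqrt r-3$.

Now let $r=2m\ge6$ and $b\le1$, and put $y=b/m$. By \eqref{eq:early} we have $s_r=s_{m+1}$ and $a_{m+1}\le y$. The function $\sym{0^{(m-1)}}\oplus\sym{1^{(m+1)}}$ gives $s_{m-1}=0$, and $\sym{y^{(m)}}\oplus\sym{1^{(m)}}$ gives $a_m\le y$. It remains to show that $a_m$ and $a_{m+1}$ are not both positive, for which we use
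\[h=\sym{1,1,0^{(m-2)}}\oplus\sym{1^{(m-1)},0}.\]
Call $A$ \emph{closed} if $h(v\mid A)>0$ for all $v\notin A$. If $a_m,a_{m+1}>0$, then the initial segments of sizes $m-1$ and $m$ in \eqref{eq:admit} are both closed. A closed set has $0$, $1$ or $m$ elements in the first summand, and cannot have exactly $m-1$ elements in the second. So the only closed $m$-sets are the ground sets of the two summands. As $m\ge3$, neither contains a closed set of size $m-1$.

(ii) Put $y_0=(2x-r)/x=1-d/x$. The lower bound is trivial for $\delta>1/128$ once $C$ is large. Otherwise let $T=\lceil d+200d^3/r^2\rceil\le2d\le r/64$. Then $22T^3/r^2\le T-d$, so Theorem~\ref{thm:lower} applies and gives the exponent
\[1-\frac d{r-T+1}\ge1-\frac d{x-200d^3/r^2}\ge(1-250\delta^4)y_0 .\]

For the upper bound let $y=y_0-\eta$, where $\eta=y_0\delta^4/24$. Put $Q=y_0d^3/r^2$ and $z=x-r/2\ge1$. For $d\le i<r$ we have
\[\sigma_i=\min\Big\{y_0,\ \frac d{r-i}-\frac dx\Big\}-\eta\ge\min\Big\{y_0,\ \frac{d(i-d)}{r^2}\Big\}-\eta .\]
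Suppose first that $Q\ge24$, and let $T=\lceil d+Q/24\rceil$. Since $Q\le y_0r/8\le z/2$, we have $T\le r/2$. Since $dQ/(24r^2)=\eta$, we have $\sigma_T\ge0$. At least $d/3$ indices $T\le i\le2T-1$ satisfy $i\ge3d/2$, and for each of them $\sigma_i\ge y_0\delta^2/2-\eta\ge y_0\delta^2/4$. So the sum in Proposition~\ref{prop:upper} is at least $Q/12\ge Q/24+1\ge T-d$, as required.

Suppose now that $Q<24$. As $d\ge Cr^{2/3}$ and $C$ is large, this forces $y_0\le1/2$. Hence $d\ge r/3$, so $Q\ge2z/27$ and $z<324$. Moreover, $r\ge(2C)^3$ is large. With absolute implied constants we have $S=O(1/r)$ and $y_0=(1+O(1/r))4z/r$, while the maximum in \eqref{eq:middle} is at most
\[(1+O(1/r))\frac{2z+1}r\le\Big(\frac34+O(1/r)\Big)y_0\le y .\]
So \eqref{eq:middle} gives the desired bound.

(iii) We have to show that $\un_r(n,n^x)\approx n^y$ for $y=1-d/j$. The lower bound is Theorem~\ref{thm:lower} with $T=D+1$. For the upper bound we use Proposition~\ref{prop:upper} with $T=D$. The interval in the statement is non-empty only if $(D-1)^3\le r^2$. Hence $x\le\min\{j+1,r-1\}$ and $D-1\le d\le D+1$. For $0\le i<D$ the number $\sigma_{D+i}=\frac d{j-i}-\frac dj$ lies between $di/r^2$ and $1/2$. So the sum in the proposition is at least $(D-1)^3/(2r^2)\ge x-j=D-d$.
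\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:turning}]
The first statement follows from parts (iii) and (ii) of Theorem~\ref{thm:main} with $x=j$. For $r=2m\ge6$ and $j=m+1$, part (i) gives the exponent $1/m$, whereas \eqref{eq:conj} predicts $2/(m+1)$. For $r=2m+1\ge9$ and $j=m+2$ we have $b=2$ and $S\le13/20$. Then \eqref{eq:middle} gives the exponent $\max\{\frac2{m+1},\frac{33}{20m}\}$, which is less than the predicted $\frac3{m+2}$.

Finally, let $r=7$ and $j=5$, where the prediction is $3/5$. We show that $s_7\le5/9$. Otherwise \eqref{eq:early} gives $s_3>0$, $s_4>2/9$ and $s_5>5/9$, while $\sym{0,0}\oplus\sym{1^{(5)}}$ gives $s_2=0$. Consider the functions
\[\sym{\tfrac12,\tfrac12,0}\oplus\sym{1^{(4)}}\qquad\text{and}\qquad\sym{\tfrac59,\tfrac29,\tfrac29}\oplus\sym{1^{(4)}}.\]
For each of them, the last element of the first summand must be in position $3$ or $4$, because $s_5>5/9$. For the first function position $3$ would give $s_3=0$, so the position is $4$ and $s_3=s_4$. For the second function one of the first two positions holds an element of the first summand, so $s_3=s_4\le2/9$. This is a contradiction.
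\end{proof}

\section{Concluding remarks}

We have shown that, up to a polylogarithmic factor, the problem of Chung and Erd\H{o}s for $e\le n^{r-1}$ is a problem about generalised stars, and we have solved it up to a constant factor near both ends of this range. We do not have an explicit formula for all $e$. In the middle range Theorem~\ref{thm:main}(ii) determines the relative error in the predicted exponent only up to a constant factor, and unless $\delta$ is small our best lower bound remains \eqref{eq:sunflower}. The short intervals between the ranges in Theorem~\ref{thm:main}(iii) are also open. Across each of them the answer passes from $(e/n^{r-j})^{1/j}$ to the corresponding expression for $j+1$. For $j\le r-2$ this change does not take place at $e=n^j$, as one might have expected, but a little later.

It would be interesting to know when sunflowers stop being optimal. For odd $r$ they are optimal up to $e=n^{r/2+\sqrt r-3}$, and we suspect that $\sqrt r$ is the correct order of this threshold. A proof seems to call for a version of Lemma~\ref{lem:trap} with $t$ close to $r/2$.

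Finally, our lower bounds use only submodularity and our upper bounds use only linear codes. Can $\cE$ be replaced in Theorem~\ref{thm:structure} by the set of all monotone submodular functions with $h(\emptyset)=0$ and $h(\{v\})\le1$? If so, then for each $r$ the exponent of $\un_r(n,n^x)$ would be a piecewise linear function of $x$, computable by solving finitely many linear programs.

\end{document}
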